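\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Qs}{Q_{\mathrm{diag}}}
\newcommand{\Qn}{Q_{\mathrm{nil}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Optimal Range of Polynomial Resolvent Estimates for Non-Selfadjoint Operators with Double Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

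\begin{document}
\maketitle

\begin{abstract}
We study semiclassical pseudodifferential operators with a doubly characteristic point, where the quadratic part of the symbol is elliptic along its singular space. If the Hamilton map is diagonalizable, we prove polynomial resolvent bounds, away from the spectrum of the quadratic part, for $|z|\le Mh\log(1/h)$ with $M$ arbitrary. This range is optimal for every such operator whose quadratic part is not normal. If the Hamilton map has a nontrivial Jordan block, the range is smaller, and we determine it up to a constant factor. The range previously known, for trivial singular space, was $|z|\le h(\log\log(1/h))^{1/d}/C$.
\end{abstract}

\section{Introduction and Statement of Results}

\subsection{Double characteristics and singular spaces}

Near a doubly characteristic point, a pseudodifferential operator is modelled on the quantization of a quadratic form \cite{Sj74}. In the non-selfadjoint case the resolvent of the model can grow exponentially along rays which stay far from the spectrum \cite{DSZ,PS08}, so that very small errors in the approximation may matter. We determine here how far from the origin the full operator retains a polynomial resolvent bound away from the spectrum of the model.

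Write $X=(x,\xi)\in\R^{2d}$, $H_f=f'_\xi\cdot\partial_x-f'_x\cdot\partial_\xi$, and $\{f,g\}=H_fg$. Let $q$ be a complex quadratic form with $\re q\ge0$, and let $F=\frac12H_q$, regarded as a matrix, be its Hamilton map. The singular space of Hitrik and Pravda-Starov \cite{HPS09} is
\begin{equation}\label{eS}
S=\{X\in\R^{2d}:\ H_{\im q}^j\re q(X)=0\text{ for all }j\ge0\}.
\end{equation}
We assume that $q$ is elliptic along $S$:
\begin{equation}\label{eEll}
X\in S,\quad q(X)=0\quad\Longrightarrow\quad X=0.
\end{equation}
This holds in particular when $S=\{0\}$, as it does for the Kramers-Fokker-Planck operators of \cite{HSS}.

Under (\ref{eEll}), the operator $Q=q^w(x,D_x)$ has discrete spectrum \cite[Theorem 1.2.2]{HPS09}, equal to
\[
\Sigma=\{\mu(\alpha):\alpha\in\mathbb{N}_0^d\},\qquad \mu(\alpha)=\sum_{j=1}^d\Big(\alpha_j+\frac12\Big)\mu_j .
\]
Here $\pm i\mu_j/2$ are the eigenvalues of $F$. The $\mu_j$ lie in an open half-plane whose boundary contains $0$, and $\re\mu_j>0$ when $S=\{0\}$. The operator $Q$ is normal exactly when $\{\re q,\im q\}\equiv0$.

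\subsection{Statement of main results}

Let $p\in S(1)$, the class of smooth functions on $\R^{2d}$ which are bounded with all their derivatives. We call $p$ \emph{admissible} if
\begin{equation}\label{eP}
\re p(X)>0\ \text{ for }X\ne0,\qquad \liminf_{|X|\to\infty}\re p(X)>0,
\end{equation}
and if $p(X)=q(X)+\BigO(|X|^3)$ at the origin, where $q$ is a quadratic form obeying (\ref{eEll}). Let $P=p^w(x,hD_x)$ be the semiclassical Weyl quantization, acting on $L^2(\R^d)$. We write the spectral parameter as $z=h\zeta$ and put
\[
\delta=\delta(\zeta)=\operatorname{dist}(\zeta,\Sigma),\qquad
\Omega(f,r)=\{\zeta\in\C:\ |\zeta|\le f,\ \delta(\zeta)\ge r\}.
\]

Viola \cite[Theorem 1.1]{Vi11} proved that if $S=\{0\}$ and $\rho>0$, then $(P-h\zeta)^{-1}=\BigO(h^{-1-\rho})$ on $\Omega(f,r)$ for
\begin{equation}\label{eViola}
f=\frac1{C_0}\Big(\log\log\frac1h\Big)^{1/d},\qquad r=e^{-f/C_1},
\end{equation}
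with $C_0,C_1$ large. To state our improvement, we measure the size of $\zeta$ by
\[
s=s(\zeta)=\begin{cases}1+\max(\re\zeta,0),&S=\{0\},\\ 1+|\zeta|,&S\ne\{0\}.\end{cases}
\]
Thus, when $S=\{0\}$, the following theorem places no restriction on $\im\zeta$.

\begin{theorem}\label{tMain}
Let $p$ be admissible. There is a constant $C>0$, depending only on $p$, with the following properties.
\begin{itemize}
\item[(a)] Suppose that $F$ is diagonalizable. For every $M>0$ there is $h_0>0$ such that, if $0<h\le h_0$ and
\[
s\le M\log\frac1h,\qquad \delta\ge Ch^{1/2}s^{3/2},
\]
then $P-h\zeta$ is invertible and
\[
\|(P-h\zeta)^{-1}\|\le h^{-1}e^{Cs}(1+\delta^{-1}).
\]
\item[(b)] For arbitrary $F$ there is $h_0>0$ such that, if $0<h\le h_0$, $\delta>0$, and $(2+s/\delta)^{Cs}\le h^{-1/3}$, then $P-h\zeta$ is invertible and
\[
\|(P-h\zeta)^{-1}\|\le h^{-1}(2+s/\delta)^{Cs}.
\]
\end{itemize}
\end{theorem}

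Since $s\le1+f$ and $\delta\ge r$ on $\Omega(f,r)$, we obtain at once a statement in the form of \cite{Vi11}.

\begin{corollary}\label{cMain}
Let $p$ be admissible and $\rho>0$. If $C_0$ is large and $h$ is small, then $\|(P-h\zeta)^{-1}\|\le h^{-1-\rho}$ on $\Omega(f,r)$ in each of the following cases:
\begin{itemize}
\item[(a)] $F$ is diagonalizable, $f=C_0^{-1}\log(1/h)$, and $r=e^{-f}$;
\item[(b)] $F$ is arbitrary, $f\ge1$, and $f\log(2+f/r)\le C_0^{-1}\log(1/h)$.
\end{itemize}
\end{corollary}

Case (b) allows $f=c(\log\frac1h)^{1/2}$ with $r=e^{-f}$. For any fixed $m>0$ it also allows $f=c\log\frac1h/\log\log\frac1h$ with $r=f^{-m}$. The next theorem shows that these orders of magnitude are optimal for each individual operator. Some upper bound on $r$ is needed in it, since the excluded discs could otherwise cover whole sectors.

\begin{theorem}\label{tSharp}
Let $p$ be admissible. Let $f(h)\uparrow\infty$ and $r(h)\downarrow0$ as $h\downarrow0$, with $0<r\le f^{-2d}$. Suppose that, for some $A>0$ and all small $h$, the resolvent exists and obeys $\|(P-h\zeta)^{-1}\|\le h^{-A}$ on $\Omega(f(h),r(h))$.
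\begin{itemize}
\item[(a)] If $\{\re q,\im q\}\not\equiv0$, then $f=\BigO(\log\frac1h)$.
\item[(b)] If $F$ is not diagonalizable, then $f\log\frac1r=\BigO(\log\frac1h)$.
\end{itemize}
\end{theorem}

In particular, suppose that $F$ is diagonalizable, $Q$ is not normal, and $f,r$ are as in theorem \ref{tSharp} with $r\ge h^{1/3}$. Then a polynomial bound holds on $\Omega(f,r)$ if and only if $f=\BigO(\log\frac1h)$.

The size of the resolvent can also be compared directly with that of the model. For $L=h^{-1}P$ or $L=Q$, let $\nu_L(\zeta)=\|(L-\zeta)^{-1}\|^{-1}$, with $\nu_L=0$ on the spectrum of $L$.

\begin{theorem}\label{tCompare}
Let $p$ be admissible and $0<\eps<1/2$. There is $\eta>0$ such that the following holds for every $N$, all sufficiently small $h$, and all $|\zeta|\le h^{-\eta}$. If $L,L'$ are the operators $h^{-1}P$ and $Q$, in either order, then
\begin{equation}\label{eComp1}
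\nu_{L'}(\zeta)\le(1+h^\eta)\nu_L(\zeta)+h^{1/2-\eps}.
\end{equation}
If $F$ is diagonalizable, then moreover
\begin{equation}\label{eComp2}
\min_{|\omega-\zeta|\le h^{1/2-\eps}}\nu_{L'}(\omega)\le(1+h^\eta)\nu_L(\zeta)+h^N.
\end{equation}
\end{theorem}

By (\ref{eComp2}), the pseudospectra of $P$ and $hQ$ in $\{|z|\le h^{1-\eta}\}$ agree at every polynomial level, up to a displacement of $h^{3/2-\eps}$ and a factor $1+o(1)$ in the level.

One might hope that the exponential bound of theorem \ref{tMain}(a) persists for larger $s$, although it is then no longer polynomial in $h$. For smooth symbols even the existence of the resolvent fails.

\begin{theorem}\label{tEigen}
Let $M(h)\to\infty$ as $h\to0$, arbitrarily slowly. There are an admissible, $h$-independent symbol $p$ on $\R^2$ with $\re q$ positive definite, and sequences $h_j\to0$ and $\zeta_j\to\infty$, such that $h_j\zeta_j$ is an eigenvalue of $p^w(x,h_jD_x)$ and
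\[
|\zeta_j|\le M(h_j)\log\frac1{h_j},\qquad \delta(\zeta_j)\ge\frac{|\zeta_j|}{10}.
\]
\end{theorem}

\begin{remark}
For bounded $\zeta$ at a fixed distance from $\Sigma$, the bound $\BigO(h^{-1})$ under (\ref{eEll}) is due to Hitrik and Pravda-Starov \cite{HPS10}, following \cite{Sj74,HSS}. Their paper \cite{HPS13} gives eigenvalue expansions for bounded $\zeta$ and, under further hypotheses, estimates in an eigenvalue-free region along the imaginary axis. Malkov \cite{Ma1} has recently treated $\re\zeta\le\BigO(1)$ when $S=\{0\}$, under weaker global assumptions than (\ref{eP}).

To our knowledge, the only earlier results for smooth symbols in discs of radius $\gg h$ are (\ref{eViola}) and, for elliptic $q$, the range $f=c(\log\frac1h/\log\log\frac1h)^{1/d}$ of \cite{Vi09}. It is noted in \cite{Vi11} that the denominator there can be removed. The extension from $S=\{0\}$ to ellipticity along $S$ is proposed in \cite{Vi11} as a further problem.
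\end{remark}

\begin{remark}
If $S=\{0\}$ and $\re q$ is not positive definite, then $Q$ is not normal, by (\ref{eS}). Theorem \ref{tSharp} therefore applies to all the non-elliptic symbols of \cite{Vi11}. When $Q$ is normal we have $\nu_Q=\delta$, and (\ref{eComp1}) gives a polynomial bound on $\Omega(h^{-\eta},2h^{1/2-\eps})$. We do not determine the best $\eta$ in that case, nor the best constant $C_0$ in corollary \ref{cMain}. We also do not pursue analytic symbols, for which see \cite{Hi04,Re}.
\end{remark}

The paper is organized as follows. In section \ref{sWeight} we prove a subelliptic estimate using a bounded multiplier. The exponential weight of \cite{Vi11} has a cost which limits the localization to $|X|^2=\BigO(h\log\frac1h)$. The multiplier has no such cost, and in section \ref{sExt} it lets us localize to $|X|^2\le h^{1-\gamma}$ with errors $\BigO(h^\infty)$. Section \ref{sQuad} contains upper and lower bounds for the resolvent of $Q$. In section \ref{sLocal} a Birkhoff normal form makes the higher order terms commute with the diagonal part of $Q$. This is what allows us to treat them when the resolvent of $Q$ is an arbitrarily large power of $1/h$. Theorems \ref{tMain} and \ref{tCompare} are proved in section \ref{sProof}, and theorems \ref{tSharp} and \ref{tEigen} in section \ref{sSharp}.

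\subsection{Examples}

Any $q$ with $\re q\ge0$ obeying (\ref{eEll}) is the quadratic part of the admissible symbol $(q+|X|^4)/(1+|X|^4)$. The Kramers-Fokker-Planck form
\[
q=\tfrac12(y^2+\eta^2)+i(y\xi-ax\eta),\qquad a\in\R\setminus\{0\},
\]
has $S=\{0\}$. The eigenvalues of $F$ are $\frac14(\pm i\pm\sqrt{4a-1})$, and $F$ is diagonalizable exactly when $a\ne1/4$; see \cite[Section 3]{Ma2}. With $r=e^{-f}$, the optimal order of $f$ is thus $\log\frac1h$ for $a\neq1/4$, and $(\log\frac1h)^{1/2}$ for $a=1/4$. In both cases (\ref{eViola}) gives $(\log\log\frac1h)^{1/2}$.

Next let $p$ be real, admissible, and equal to $\frac12(x_1^2+\xi_1^2)+x_2^2+\xi_2^2+x_1^2x_2$ near $0\in\R^4$. The eigenvalue $7/2$ of $Q$ is double, and the compression of $x_1^2x_2$ to its eigenspace has eigenvalues $\pm1/2$. By first order perturbation theory, the selfadjoint operator $P$ has eigenvalues $h(\frac72\pm\frac12h^{1/2}+\BigO(h))$. The power $h^{1/2}$ in theorem \ref{tMain}(a) therefore cannot be improved.

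\section{A bounded weight on the phase space}\label{sWeight}

From now on $p$ is admissible. Constants $C,c>0$ may change from line to line and do not depend on $h$ or $\zeta$. Dependence on an auxiliary integer is shown by a subscript.

\subsection{Rescaling and symbol classes}

Henceforth $\sigma^w$ means $\sigma^w(x,D_x)$. A dilation shows that $h^{-1}P$ is unitarily equivalent to
\[
\cP=p_h^w,\qquad p_h(X)=h^{-1}p(h^{1/2}X).
\]
We treat $\cP$ and $Q$ together by writing $L=\ell^w$, where $\ell=a+ib$ is either $p_h$ or $q$, and $a,b$ are real. Uniformly for $0<h\le1$,
\begin{equation}\label{eSymb}
a\ge0,\quad \ell(0)=0,\quad\nabla\ell(0)=0,\quad |\partial^\alpha\ell|\le C_\alpha h^{(|\alpha|-2)/2}\quad(|\alpha|\ge2).
\end{equation}
By the same scaling, the flow $\phi_t=\exp(tH_b)$ obeys, for $|t|\le1$,
\begin{equation}\label{eFlow}
|X|/C\le|\phi_tX|\le C|X|,\qquad|\partial^\alpha\phi_t|\le C_\alpha h^{(|\alpha|-1)/2}\quad(|\alpha|\ge1).
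\end{equation}

For a suitable $\chi\in C_0^\infty$, the real part of $p+\chi$ is bounded below by a positive constant, and $\chi^w(x,hD_x)$ is compact. By G\aa rding's inequality, $P-z$ is therefore Fredholm of index zero for $\re z<c$ and $h$ small. The operator $Q$ has discrete spectrum, is maximal accretive, and has the Schwartz space $\cS$ as a core \cite{Ho95}. Hence, for $h\re\zeta<c$ and both choices of $L$,
\[
\nu_L(\zeta)=\inf\{\|(L-\zeta)u\|:\ u\in\cS,\ \|u\|=1\}.
\]

Let $E\ge1$ be a large parameter, and let $m>0$ obey
\[
m(X)\le Cm(Y)(1+|X-Y|^2/E)^C .
\]
We write $\sigma\in S_E(m)$ if $|\partial^\alpha\sigma|\le C_\alpha mE^{-|\alpha|/2}$ for all $\alpha$, uniformly in the parameters. After a dilation this is the usual semiclassical calculus with small parameter $1/E$; see \cite[Chapter 7]{DS}. We use the sharp G\aa rding inequality in the form
\begin{equation}\label{eGarding}
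0\le\sigma\in S_E(m),\quad m\in S_E(m)\quad\Longrightarrow\quad \sigma^w\ge-CE^{-1}m^w\ \text{ on }\cS
\end{equation}
for $E$ large. To see this, note that $\sigma_1=\sigma*\pi^{-d}e^{-|X|^2}$ has nonnegative quantization and that $E(\sigma-\sigma_1)\in S_E(m)$. For $C$ large, $E(\sigma-\sigma_1)+Cm$ is a positive elliptic symbol in $S_E(m)$, so its quantization is nonnegative for $E$ large.

\subsection{Averaging over short times}

Put $\theta=0$ if $S=\{0\}$, and $\theta=1$ otherwise.

\begin{lemma}\label{lAverage}
There are an integer $k\ge0$ and constants $c,T_0>0$ such that, for all $0<h\le1$, $0<T\le T_0$, and $X\ne0$, either $\theta|b(X)|\ge c|X|^2$, or
\[
a(\phi_tX)\ge cT^k\min(|X|^2,h^{-1})
\]
for all $t$ in some subinterval of $[0,T]$ of length $cT$.
\end{lemma}

\begin{proof}
The quadratic forms $H_{\im q}^j\re q$ span a finite-dimensional space, so finitely many of them, say those with $j\le k$, define $S$. By (\ref{eEll}) and homogeneity,
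\begin{equation}\label{eType}
\theta|b(X)|+\sum_{j=0}^k|H_b^ja(X)|\ge c|X|^2
\end{equation}
for all $X$ when $\ell=q$. We have $H_{\im p}^j\re p=H_{\im q}^j\re q+\BigO(|X|^3)$. Hence (\ref{eType}) also holds for $\ell=p_h$ when $|X|\le c_0h^{-1/2}$, with $c_0$ small. If $\ell=p_h$ and $|X|\ge c_0h^{-1/2}$, then (\ref{eP}) and (\ref{eFlow}) give $a(\phi_tX)\ge c/h$ for $0\le t\le1$, and the second alternative holds.

We may thus assume (\ref{eType}), and that $\theta|b(X)|$ is less than half its right-hand side. The function $y(t)=a(\phi_tX)/|X|^2\ge0$ then has $\sum_{j\le k}|y^{(j)}(0)|\ge c$. Since $|H_b^{k+1}a|\le C|X|^2$, it also has $|y^{(k+1)}|\le C$ on $[0,1]$. Therefore
\[
y(T\tau)=y_0(\tau)+\BigO(T^{k+1}),\qquad 0\le\tau\le1,
\]
where $y_0$ is a polynomial of degree at most $k$ with a coefficient of modulus at least $cT^k$. By equivalence of norms on such polynomials, $\max|y_0|\ge cT^k$ and $\max|y_0'|\le C\max|y_0|$, the maxima being over $[0,1]$. So $|y_0|\ge cT^k$ on an interval of length $c$, and the lemma follows for $T_0$ small.
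\end{proof}

\subsection{A subelliptic estimate}

The weight below is a time average of the kind used in \cite{HPS10,Vi11}. We use it as a multiplier, as other weights are used in \cite{HSS,PS11,HPS13}, and we let the averaging time tend to zero. For short-time arguments in the principal type case, see \cite{Sj10}. Fix $\psi_0\in C_0^\infty(\R^{2d};[0,1])$ equal to $1$ on the unit ball.

\begin{proposition}\label{pSub}
There is $C>0$ such that, if $Cs(\zeta)\le E$ and $E^{k+1}\le h^{-1}$, then
\[
\|u\|\le CE^{-1}\|(L-\zeta)u\|+C\|\psi^wu\|,\qquad u\in\cS,
\]
where $\psi(X)=\psi_0(E^{-(k+1)/2}X)$.
\end{proposition}

\begin{proof}
Since $s\ge1$, we may assume $E$ large. From $a\ge0$ and $a''=\BigO(1)$ we get $|\nabla a|\le Ca^{1/2}$. Thus $(a+E)^{1/2}$ is Lipschitz, and $a+E$ is an allowed weight. By (\ref{eSymb}) and $E\le h^{-1}$,
\[
a+E\in S_E(a+E),\qquad \ell\in S_E(E+|X|^2),\qquad \ell''\in S_E(1).
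\]
Set $T=1/E$ and define
\[
g=\frac a{a+E},\qquad \bar g=\frac1T\int_0^Tg\circ\phi_t\,dt,\qquad G=\frac1T\int_0^T\Big(1-\frac tT\Big)g\circ\phi_t\,dt,
\]
\[
\beta=\frac b{E+|X|^2},\qquad e=\frac{E\beta}{E+|X|^2}.
\]
Using (\ref{eFlow}), we see that all five functions belong to $S_E(1)$. We have $0\le G\le1/2$, and an integration by parts gives $H_bG=E(\bar g-g)$. Moreover $e\in S_E(E/(E+|X|^2))$ and $\nabla a\in S_E((E+|X|^2)^{1/2})$, so that $\{e,a\}\in S_E(1)$.

Our multiplier is $W=2-G-i\theta e\in S_E(1)$. The remainder after two terms of the Weyl product $W\#\ell$ depends only on $W''\in S_E(E^{-1})$ and $\ell''\in S_E(1)$. Hence
\[
W\#\ell=W\ell+\frac1{2i}\{W,\ell\}\mod S_E(E^{-1}).
\]
The real part of the right-hand side is $(2-G)a+\theta eb+\frac12H_bG-\frac\theta2\{e,a\}$. Modulo $S_E(1)$, this equals
\[
\sigma=(2-G)a+\theta E\beta^2+\frac E2(\bar g-g).
\]
Since $Eg\le a$, we have $\sigma\ge a+\theta E\beta^2+\frac E2\bar g$. For $|X|^2\ge E^{k+1}$, lemma \ref{lAverage} gives either $\theta\beta^2\ge c$, or $a\circ\phi_t\ge cE$ on a fixed fraction of $[0,T]$. In the second case $\bar g\ge c$. Consequently
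\[
0\le\sigma-a-cE(1-\psi)\in S_E(a+E).
\]
Applying (\ref{eGarding}) to $a$, with weight $a+E$, gives $a^w\ge-C$. Applying it to the last symbol then gives
\[
\sigma^w\ge(1-C/E)a^w-C+cE(1-\psi^w)\ge cE(1-\psi^w)-C'.
\]

Finally, $\re(W\zeta)=(2-G)\re\zeta+\theta e\im\zeta$. Since $0\le(2-G)^w\le C$, the quantization of this symbol is bounded above by $Cs(\zeta)$. Altogether,
\[
\re\langle W^w(L-\zeta)u,u\rangle\ge(cE-Cs)\|u\|^2-cE\|\psi^wu\|\,\|u\|.
\]
As $W^w$ is uniformly bounded, the proposition follows.
\end{proof}

\section{Removal of the exterior region}\label{sExt}

Let $\Lambda=1+x^2+D_x^2$. Let $\cH_n$ be the span of the Hermite functions of degree at most $n$, and let $\pi_n$ be the orthogonal projection onto $\cH_n$. Fix $0<\gamma\le1/5$ and put
\begin{equation}\label{eParam}
R=h^{-\gamma},\qquad \eta=\frac\gamma{6k+6},\qquad\kappa=h^{1/2}R^{3/2}.
\end{equation}
Note that $R\kappa\le1$. Define
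\[
\nu_L^R(\zeta)=\min\{\|(L-\zeta)v\|:\ v\in\cH_R,\ \|v\|=1\}.
\]
Clearly $\nu_L\le\nu_L^R$. The following is an approximate converse.

\begin{proposition}\label{pLoc}
Let $L=\cP$ or $Q$, and fix $N$. For $h$ small, $s(\zeta)\le2h^{-\eta}$, and $|\zeta|\le h^{-2}$, we have
\[
\min\big(\nu_L^R(\zeta),2h^{-\eta}\big)\le(1+h^{3\eta/2})\nu_L(\zeta)+h^N.
\]
\end{proposition}

\begin{proof}
We use proposition \ref{pSub} with $E=h^{-3\eta}$, so that $E^{k+1}=R^{1/2}$. Fix $\tilde\chi_j\in C_0^\infty(\R^{2d};[0,1])$, $j\ge0$, with $\tilde\chi_j=1$ near the supports of $\tilde\chi_{j+1}$ and $\psi_0$. Put $\chi_j(X)=\tilde\chi_j(R^{-1/4}X)$. Since $\ell\in S_{R^{1/2}}(R^{1/2}+|X|^2)$, the calculus with large parameter $R^{1/2}$ gives, in operator norm,
\[
[L,\chi_j^w]=\BigO_j(1),\quad [L,\chi_j^w]\chi_{j+1}^w=\BigO_j(h^\infty),\quad\psi^w(1-\chi_j^w)=\BigO_j(h^\infty),
\]
as well as $\|\chi_0^w\|\le1+CE^{-1}$ and $\|\Lambda^m\chi_0^w\|\le C_mR^{m/2}$.

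Let $u\in\cS$ with $\|u\|=1$. Put $g=(L-\zeta)u$ and $u_j=(1-\chi_j^w)u$. Then
\[
(L-\zeta)u_j=(1-\chi_j^w)g-[L,\chi_j^w]u_{j+1}+\BigO_j(h^\infty).
\]
Proposition \ref{pSub} therefore gives
\[
\|u_j\|\le C_jE^{-1}(\|g\|+\|u_{j+1}\|)+\BigO_j(h^\infty).
\]
Iterating finitely many times, and using $\|u_j\|\le C_j$ at the last step, we find
\[
\|u_0\|+\|u_1\|\le C_NE^{-1}\|g\|+C_Nh^{N+1}.
\]

Let $v=\pi_R\chi_0^wu$. For every $m$ we have $\|\Lambda(\chi_0^wu-v)\|\le C_mR^{1-m/2}$. Since $\|Lw\|\le C\|\Lambda w\|$ and $|\zeta|\le h^{-2}$, both $\chi_0^wu-v$ and its image under $L-\zeta$ are $\BigO(h^\infty)$. Also,
\[
(L-\zeta)\chi_0^wu=\chi_0^wg+[L,\chi_0^w]u_1+\BigO(h^\infty).
\]
It follows that
\begin{align*}
\|u-v\|&\le C_Nh^{3\eta}\|g\|+C_Nh^{N+1},\\
\|(L-\zeta)v\|&\le(1+C_Nh^{3\eta})\|g\|+C_Nh^{N+1}.
\end{align*}
With $t=\min(\nu_L^R(\zeta),2h^{-\eta})$, we conclude that
\[
t\le\|(L-\zeta)v\|+t\|u-v\|\le(1+C_Nh^{2\eta})\|g\|+C_Nh^{N+1-\eta}.
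\]
It remains to take the infimum over $u$.
\end{proof}

\section{Resolvent bounds for quadratic operators}\label{sQuad}

\subsection{Reduction by an FBI transform}

Let $\cD_m$ be the space of Weyl quantizations of polynomials of degree at most $m$. We recall two known reductions.

First, by \cite[Section 1.4.1 and Proposition 2.0.1]{HPS09}, recalled in \cite[Section 2]{HPS13}, there are real linear symplectic coordinates in which
\begin{equation}\label{eSplit}
q(X)=q'(X')+iq''(X''),\qquad q''=\pm\frac12\sum_j\omega_j\big((x_j'')^2+(\xi_j'')^2\big),\quad\omega_j>0.
\end{equation}
Here $S=\{X'=0\}$, and $q'$ has nonnegative real part and trivial singular space.

Second, we apply \cite[Proposition 2.2]{Vi13}, which extends \cite[Proposition 2.1]{HSV}, to $q'$, and the standard Bargmann transform to $q''$. This gives a positive definite real quadratic form $\Phi$ on $\C^d$ and a unitary map from $L^2(\R^d)$ onto
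\[
H_\Phi=\operatorname{Hol}(\C^d)\cap L^2(\C^d,e^{-2\Phi}).
\]
It carries $\cD_m$ to the polynomials of degree at most $m$ in $x$ and $\partial_x$, and it carries $Q$ to
\[
Bx\cdot\partial_x+\tfrac12\operatorname{tr}B=\Qs+\Qn,
\]
where $B$ is in Jordan form with eigenvalues $\mu_j$. Thus
\[
\Qs x^\alpha=\mu(\alpha)x^\alpha,\qquad \Qn=\sum_{j<d}\epsilon_jx_{j+1}\partial_{x_j},\qquad[\Qs,\Qn]=0,
\]
with $\epsilon_j\in\{0,1\}$. We have $\Qn=0$ exactly when $F$ is diagonalizable. We identify $L^2$ with $H_\Phi$ when convenient. Holomorphic polynomials then correspond to Schwartz functions.

The location of the $\mu_j$ gives
\begin{equation}\label{eDegree}
1+|\alpha|\le Cs(\mu(\alpha)).
\end{equation}
For $u=\sum u_\alpha x^\alpha$, let $|u|_*^2=\sum\alpha!\,|u_\alpha|^2$ and $\tau_nu=\sum_{|\alpha|<n}u_\alpha x^\alpha$. For a radial weight $t|x|^2$ the monomials are orthogonal, with squared norms $\pi^d\alpha!\,(2t)^{-|\alpha|-d}$. Comparing $\Phi$ with two such weights, as in \cite{HSV}, gives
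\begin{equation}\label{eNorms}
|\tau_nu|_*\le C^n\|u\|,\qquad\|\tau_nu\|\le C^n|\tau_nu|_*,\qquad u\in H_\Phi,\ n\ge1.
\end{equation}
Computing $x_j$ and $\partial_{x_j}$ on monomials gives
\begin{equation}\label{eFock}
|Au|_*\le C_An^{m/2}|u|_*,\qquad A\in\cD_m,\ \deg u<n.
\end{equation}

\subsection{Upper bounds}

\begin{proposition}\label{pQuad}
For $\zeta\notin\Sigma$ we have $\|(Q-\zeta)^{-1}\|\le(2+s/\delta)^{Cs}$. If $F$ is diagonalizable, then $\|(Q-\zeta)^{-1}\|\le e^{Cs}(1+\delta^{-1})$.
\end{proposition}

For elliptic $q$, and with $1+|\zeta|$ in place of $s$, these are essentially the bounds of Hitrik, Sj\"ostrand, and Viola \cite{HSV}, whose treatment of low degrees we follow. For non-elliptic $q$ with $S=\{0\}$, the bounds in \cite[Theorem 1.1]{Vi13} have a higher power of $|\zeta|$ in the exponent. We avoid this loss by treating high degrees with the semigroup, using an argument of the kind developed by Aleman and Viola \cite{AV} for return to equilibrium.

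\begin{proof}
Suppose first that $S=\{0\}$. The operators $e^{-tQ}$, $t\ge0$, are contractions. Integrating along characteristics, we find
\[
e^{-tQ}u(x)=e^{-t\operatorname{tr}B/2}u(e^{-tB}x).
\]
By the mean value inequality, $|u(y)|\le Ce^{C_1|y|^2}\|u\|$ for $u\in H_\Phi$. If $\tau_nu=0$, the Schwarz lemma on the complex line through $y$ improves this to
\[
|u(\vartheta y)|\le C\vartheta^ne^{C_1|y|^2}\|u\|,\qquad0<\vartheta\le1.
\]
Fix $c_1>0$ with $C_1c_1^2|x|^2\le\Phi(x)/2$. Since $\re\mu_j>0$, there are $c_2,t_0>0$ such that $\|e^{-tB}\|\le c_1e^{-c_2(t-t_0)}$ for $t\ge t_0$. Taking $\vartheta=e^{-c_2(t-t_0)}$ and $y=\vartheta^{-1}e^{-tB}x$, we obtain
\[
\|e^{-tQ}u\|\le Ce^{-c_2n(t-t_0)}\|u\|,\qquad t\ge t_0,\quad\tau_nu=0,
\]
with $C$ independent of $n$. Choose $n=\lceil s/c_2\rceil$, so that $c_2n\ge\re\zeta+1$. Then, for $\tau_nu=0$,
\[
\|(Q-\zeta)^{-1}u\|\le\int_0^\infty e^{t\re\zeta}\|e^{-tQ}u\|\,dt\le(t_0+C)e^{t_0s}\|u\|.
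\]

Now consider polynomials of degree less than $n$, with the norm $|\cdot|_*$. There $\Qs$ is normal and $\Qn$ has norm at most $Cn$. Also $\Qn^{dn}=0$, because $\Qn$ preserves $|\alpha|$ and raises $\sum j\alpha_j$ by one. Since the two operators commute, $(Q-\zeta)^{-1}$ has norm at most
\[
\sum_{j<dn}(Cn)^j\delta^{-j-1}\le(1+Cn/\delta)^{dn}
\]
on this space, and at most $\delta^{-1}$ if $\Qn=0$. Writing $u=\tau_nu+(1-\tau_n)u$ and using (\ref{eNorms}) and $n\le Cs$, we get both bounds.

If $S\ne\{0\}$, then by (\ref{eSplit}) the operator $Q$ is an orthogonal direct sum of operators $(q')^w+i\lambda$ with $\lambda$ real. Each $\zeta-i\lambda$ has the same real part as $\zeta$ and lies at distance at least $\delta$ from the spectrum of $(q')^w$. So the first case applies uniformly in $\lambda$. If there are no variables $X'$, then $Q$ is normal and the bounds are immediate.
\end{proof}

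\subsection{Lower bounds}

The next statement is an instance of the analytic quasimode construction of \cite{DSZ}; see also \cite{PS08}. We give a direct proof for our unbounded and possibly non-elliptic symbols.

\begin{proposition}\label{pQuasi}
If $\{\re q,\im q\}(X_0)\ne0$, then there is $c>0$ such that $\nu_Q(\lambda q(X_0))\le e^{-c\lambda}$ for all large $\lambda>0$.
\end{proposition}

\begin{proof}
Passing to the adjoint if necessary, we may assume that the bracket is negative. Translation by $\lambda^{1/2}X_0$ takes $Q-\lambda q(X_0)$ to $\lambda^{1/2}l^w+Q$, where $l$ is the linear form $dq(X_0)$. A real linear canonical transformation takes $l$ to $c_0(x_1+i\xi_1)/\sqrt2$ with $c_0>0$. After the standard Bargmann transform, we are dealing with $t^{-1}\partial_{x_1}+A$ on the space with norm $|\cdot|_*$. Here $t=(c_0\lambda^{1/2})^{-1}$, and $A$ is a fixed polynomial of degree at most two in $x$ and $\partial_x$.

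Let $Ix^\alpha=x_1x^\alpha/(\alpha_1+1)$, so that $\partial_{x_1}I=1$. Put $u=\sum_{j=0}^J(-tIA)^j1$. Then $|u|_*\ge|u(0)|=1$, and
\[
(t^{-1}\partial_{x_1}+A)u=A(-tIA)^J1.
\]
All the polynomials which occur have degree at most $n=3J+2$. Consider the norm $[w]=\sum\alpha!\,n^{-|\alpha|/2}|w_\alpha|$. As long as degrees do not exceed $n$, the operators $x_j$ and $\partial_{x_j}$ have norm at most $n^{1/2}$, and $I$ has norm $n^{-1/2}$. Since $n^{|\alpha|}/\alpha!\le e^{dn}$, we also have $|w|_*\le e^{dn/2}[w]$. Hence
\[
|A(tIA)^J1|_*\le Cne^{dn/2}(Ctn^{1/2})^J.
\]
Take $J=\lfloor c_1\lambda\rfloor$, with $c_1$ so small that $Ctn^{1/2}\le e^{-2d}$ for large $\lambda$. The right-hand side is then $\BigO(ne^{-dJ/2})$.
\end{proof}

\section{Normal form for the full symbol}\label{sLocal}

Let $P_j\in\cD_{j+2}$ be the quantization of the homogeneous part of degree $j+2$ in the Taylor series of $p$, so that $P_0=Q$. By Taylor's formula, every derivative of the symbol of $\cP-\sum_{j\le N}h^{j/2}P_j$ is $\BigO(h^{(N+1)/2}\langle X\rangle^{N+3})$. Therefore
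\begin{equation}\label{eTaylor}
\Big\|\Big(\cP-\sum_{j=0}^Nh^{j/2}P_j\Big)u\Big\|\le C_Nh^{(N+1)/2}\|\Lambda^{(N+3)/2}u\|.
\end{equation}

Let $\mathcal A$ be the algebra of formal series $A=\sum_{j\ge0}h^{j/2}A_j$ with $A_j\in\cD_{3j}$. For any formal series, $A^{[N]}$ denotes the sum of the terms with $j\le N$. Put $\widehat\cP=\sum h^{j/2}P_j$ and $\widehat Q=Q$. Both belong to $Q+\mathcal A$. The following is the quantum Birkhoff normal form, as in \cite{Sj92,CV}, with a nilpotent part allowed.

\begin{lemma}\label{lBNF}
There are $U,K\in\mathcal A$, with $U_0=1$ and $K_0=0$, such that
\[
U\widehat\cP=(Q+K)U
\]
and each $K_j$ is a linear combination of terms $x^\alpha\partial_x^\beta$ with $\mu(\alpha)=\mu(\beta)$. In particular, $[\Qs,K]=0$.
\end{lemma}

\begin{proof}
In the basis $x^\alpha\partial_x^\beta$ of $\cD_m$, the map $[\Qs,\cdot]$ is diagonal, with eigenvalues $\mu(\alpha)-\mu(\beta)$. The map $[\Qn,\cdot]$ commutes with it, and is nilpotent because it raises $\sum j(\alpha_j-\beta_j)$ by one. Hence $\cD_m$ is the sum of the kernel of $[\Qs,\cdot]$ and the range of $[Q,\cdot]$. The equation at order $h^{j/2}$ is
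\[
[Q,U_j]+K_j=\sum_{l=1}^jU_{j-l}P_l-\sum_{l=1}^{j-1}K_lU_{j-l}.
\]
By induction the right-hand side is in $\cD_{3j}$, so we can solve for $U_j$ and $K_j$.
\end{proof}

For the rest of this section, assume that $F$ is diagonalizable. Let $(L,L')$ be $(\cP,Q)$ or $(Q,\cP)$. In both cases there are $U,K\in\mathcal A$ with
\begin{equation}\label{eInter}
U_0=1,\quad K_0=0,\quad U\widehat L=(\widehat L'+K)U,\quad[\widehat L',K]=0.
\end{equation}
In the first case this is lemma \ref{lBNF}. In the second, replace the pair $U,K$ of the lemma by $U^{-1}$, $-U^{-1}KU$.

\begin{proposition}\label{pLocal}
Fix $N\ge1$ and let $h$ be small. Let $\zeta\in\C$, let $v\in\cH_R$ with $\|v\|=1$, and put $w=U^{[N]}v$. Then $\|w-v\|\le C_N\kappa$ and
\begin{equation}\label{eLocal1}
\|(L'+K^{[N]}-\zeta)w\|\le2\|(L-\zeta)v\|+C_N\kappa^N.
\end{equation}
Suppose in addition that $Y$ and $\Pi$ are bounded operators with $Y(L'-\zeta)=1-\Pi$ on $\cS$ and $Y\Pi=0$. Suppose that $\|Y^{j+1}\|\le\cM t^{-j}$ for all $j\ge0$, where $\kappa\le t\le1$. Then
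\begin{equation}\label{eLocal2}
\|(1-\Pi)w\|\le\cM\Big[\Big(1+C_N\frac\kappa t\Big)\|(L-\zeta)v\|+C_N\Big(\frac\kappa t\Big)^N\Big].
\end{equation}
\end{proposition}

\begin{proof}
An operator $A\in\cD_m$ is a polynomial in the creation and annihilation operators. It therefore maps $\cH_n$ to $\cH_{n+m}$, with norm at most $C_A(n+1)^{m/2}$. Thus, on $\cH_{2R}$, a term in $h^{j/2}\cD_{3j}$ has norm $\BigO(\kappa^j)$. A term in $h^{j/2}\cD_{3j+2}$ with $j>N$ has norm $\BigO(R\kappa^{N+1})=\BigO(\kappa^N)$. By (\ref{eTaylor}), the differences $L-\widehat L^{[N]}$ and $L'-(\widehat L')^{[N]}$ are also $\BigO(\kappa^N)$ there.

Let $g=(\widehat L^{[N]}-\zeta)v\in\cH_{2R}$, so that $\|g\|\le\|(L-\zeta)v\|+C_N\kappa^N$. Let $W_j=((-K)^jU)^{[N]}$. On $\cH_{2R}$ we have $\|W_0-1\|\le C_N\kappa$ and $\|W_j\|\le C_N\kappa^j$. Truncating the third identity of (\ref{eInter}) gives
\[
(L'+K^{[N]}-\zeta)w=W_0g+\BigO_N(\kappa^N).
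\]
The error is independent of $\zeta$, since the terms containing $\zeta$ agree exactly. This proves (\ref{eLocal1}).

By (\ref{eInter}) we also have the formal identities
\[
\widehat L'(-K)^jU=(-K)^jU\widehat L+(-K)^{j+1}U.
\]
Truncating these in the same way gives, for $0\le j<N$,
\[
(L'-\zeta)W_jv=W_jg+W_{j+1}v+e_j,\qquad\|e_j\|\le C_N\kappa^N.
\]
Apply $Y$ and iterate, using $Y=Y(1-\Pi)$. We obtain
\[
(1-\Pi)w=\sum_{j=0}^{N-1}Y^{j+1}(W_jg+e_j)+Y^NW_Nv,
\]
and (\ref{eLocal2}) follows by estimating each term.
\end{proof}

The large quantity $\cM$ occurs in (\ref{eLocal2}) only to the first power, while $N$ is arbitrary. An ordinary Neumann series would instead require $\cM\kappa\ll1$.

\section{Proof of the resolvent estimates}\label{sProof}

We shall use the case $N=0$ of (\ref{eTaylor}), which gives, for any $F$,
\begin{equation}\label{eCrude}
|\nu_\cP^R(\zeta)-\nu_Q^R(\zeta)|\le C\kappa.
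\end{equation}

\begin{proof}[Proof of theorem \ref{tMain}]
Since $\|\cP\|\le C/h$, we have $\nu_\cP(\zeta)\ge1$ for $|\zeta|\ge h^{-2}$. We may therefore assume $|\zeta|\le h^{-2}$. Take $\gamma=1/10$ in (\ref{eParam}), so that $\kappa=h^{7/20}$.

We begin with (b). Put $\cM=(2+s/\delta)^{Cs}$, with $C$ so large that proposition \ref{pQuad} gives $\nu_Q(\zeta)\ge4/\cM$. The hypothesis $\cM\le h^{-1/3}$ implies $s=\BigO(\log\frac1h)$. By (\ref{eCrude}), it also implies $\nu_\cP^R(\zeta)\ge3/\cM$ for small $h$. Proposition \ref{pLoc} with $N=1$ then yields $\nu_\cP(\zeta)\ge1/\cM$, as required.

We turn to (a). In this part, constants written $C$ depend on neither $M$ nor $N$. Define
\[
\Pi u=\sum_{|\mu(\alpha)-\zeta|\le2}u_\alpha x^\alpha,\qquad u\in H_\Phi.
\]
By (\ref{eDegree}), $|\mu(\alpha)-\zeta|\le3$ implies $|\alpha|\le Cs$. Thus $\|\Pi\|\le e^{Cs}$ by (\ref{eNorms}), and at most $Cs^d$ points of $\Sigma$ lie within distance $3$ of $\zeta$. There is consequently a circle centered at $\zeta$, with radius in $[1,2]$, whose distance from $\Sigma$ is at least $s^{-d}/C$. On this circle, proposition \ref{pQuad} bounds
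\[
Y(\omega)=(Q-\omega)^{-1}(1-\Pi)
\]
by $e^{Cs}$. The meromorphic function $Y(\omega)$ has no poles in $|\omega-\zeta|\le2$, since it multiplies each remaining Taylor coefficient by $(\mu(\alpha)-\omega)^{-1}$. Cauchy's inequalities give
\[
\|Y(\zeta)^{j+1}\|=\|Y^{(j)}(\zeta)\|/j!\le e^{Cs},\qquad j\ge0.
\]

Let $v\in\cH_R$ with $\|v\|=1$, and apply proposition \ref{pLocal} with $(L,L')=(\cP,Q)$ and $t=1$. For $w=U^{[N]}v$ and $h$ small, we get $\|w\|\ge1/2$ and
\begin{equation}\label{eFar}
\|(1-\Pi)w\|\le e^{Cs}\big(2\|(\cP-\zeta)v\|+C_N\kappa^N\big).
\end{equation}

By lemma \ref{lBNF}, $K^{[N]}$ commutes with $\Pi$. Equip the range of $\Pi$ with the norm $|\cdot|_*$. There $Q-\zeta$ is bounded below by $\delta$. By (\ref{eFock}), the norm of $K^{[N]}$ is at most
\[
\sum_{j=1}^NC_j(h^{1/2}s^{3/2})^j\le2C_1h^{1/2}s^{3/2}
\]
for $h$ small depending on $M$ and $N$. Here $C_1>0$ depends only on $p$. If $\delta\ge4C_1h^{1/2}s^{3/2}$, it follows that
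\[
|\Pi w|_*\le2\delta^{-1}\big|\Pi(Q+K^{[N]}-\zeta)w\big|_*.
\]
Combining this with (\ref{eNorms}), (\ref{eLocal1}), and (\ref{eFar}), we find
\[
\frac12\le\|w\|\le\cM\big(2\|(\cP-\zeta)v\|+C_N\kappa^N\big),\qquad\cM=e^{Cs}(1+\delta^{-1}).
\]
Our hypotheses give $\cM\le h^{-CM-1}$. Fix $N$ with $7N/20>CM+1$. For small $h$ we then have $\nu_\cP^R(\zeta)\ge1/(8\cM)$, and proposition \ref{pLoc} gives $\nu_\cP(\zeta)\ge1/(16\cM)$. Since $s\ge1$, the factor $16$ is absorbed by increasing $C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tCompare}]
Take $\gamma=\eps/3$ in (\ref{eParam}), so that $\kappa=h^{(1-\eps)/2}$ and $\eta<\eps/2$. Testing on the Gaussian gives $\nu_L^R(\zeta)\le C+|\zeta|\le2h^{-\eta}$. Proposition \ref{pLoc} therefore reads
\begin{equation}\label{eLocR}
\nu_L^R(\zeta)\le(1+h^{3\eta/2})\nu_L(\zeta)+\BigO(h^\infty).
\end{equation}
By (\ref{eCrude}) we have $\nu_{L'}\le\nu_{L'}^R\le\nu_L^R+C\kappa$, and (\ref{eComp1}) follows.

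Now let $F$ be diagonalizable. Put $t=h^{1/2-\eps}$, and let $\nu'$ be the minimum in (\ref{eComp2}), which we may assume positive. By Cauchy's inequalities, $Y=(L'-\zeta)^{-1}$ obeys $\|Y^{j+1}\|\le t^{-j}/\nu'$. Apply (\ref{eLocal2}) with $\Pi=0$, with $v$ a minimizer for $\nu_L^R(\zeta)$, and with an arbitrary order of truncation $N'$. Since $\kappa/t=h^{\eps/2}$, this gives
\[
(1-C_{N'}\kappa)\nu'\le(1+C_{N'}h^{\eps/2})\nu_L^R(\zeta)+C_{N'}h^{\eps N'/2}.
\]
Taking $N'>2N/\eps$ and using (\ref{eLocR}) proves (\ref{eComp2}).
\end{proof}

\section{Optimality of the range}\label{sSharp}

In the first two subsections we assume the hypotheses of theorem \ref{tSharp}. Thus $\nu_\cP\ge h^{A-1}$ on $\Omega_h=\Omega(f(h),r(h))$, and the sets $\Omega_h$ increase as $h$ decreases.

\subsection{Jordan blocks}

The factorial growth used here was observed for a particular quadratic operator in \cite[Section 4]{HSV}. We must show that no choice of higher order terms can remove it.

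\begin{proof}[Proof of theorem \ref{tSharp}(b)]
Choose $i$ such that $\Qn x_i=x_{i+1}$ and $\Qn x_{i+1}=0$. Fix an integer $N\ge2A$. Let $h_1$ be small, and put
\[
r_1=r(h_1),\qquad n=\big\lfloor c_1\min\big(f(h_1),\log(1/h_1)\big)\big\rfloor,
\]
where $c_1\le1$ is a small constant depending only on $p$. Note that $n\to\infty$ as $h_1\to0$. Let $\lambda$ be the eigenvalue of $\Qs$ on $x_i^n$, and let $\mathcal E$ be the span of the $x^\alpha$ with $\mu(\alpha)=\lambda$, with the norm $|\cdot|_*$. Then $|\lambda|\le Cn$, and the elements of $\mathcal E$ have degree at most $Cn$.

At most $Cn^d$ points of $\Sigma$ lie within distance $1$ of $\lambda$. So there is a circle $\Gamma$ centered at $\lambda$, at distance at least $r_1$ from $\Sigma$, whose radius obeys
\[
\varrho\le Cn^dr_1\le Cr_1^{1/2}\le r_1^{1/4}.
\]
For $c_1$ small, $\Gamma\subset\Omega_{h_1}\subset\Omega_h$ for all $h\le h_1$.

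Take $U,K$ from lemma \ref{lBNF} and put $V=U^{-1}$, so that $\widehat\cP V=V(Q+K)$. The space $\mathcal E$ is invariant under $Q$ and under each $K_j$. Define
\[
Z(h)=(Q-\lambda+K^{[N]})|_{\mathcal E}=(\Qn+K^{[N]})|_{\mathcal E}.
\]
Let $0<h\le h_1$, let $y\in\mathcal E$ with $|y|_*=1$, and put $u=V^{[N]}y$. Since $n\le\log(1/h)$, (\ref{eFock}) shows that $K^{[N]}$ and $V^{[N]}-1$ have $|\cdot|_*$-norm at most $h^{1/3}$ on $\mathcal E$ when $h_1$ is small.

All the polynomials in the following computation have degree at most $Cn+C_N\le2Cn$. By (\ref{eNorms}), for $c_1$ small, the two norms on such polynomials differ by a factor of at most $h_1^{-1/10}\le h^{-1/10}$. In particular $\|u\|\ge h^{1/10}/2$. We truncate the identity $\widehat\cP V=V(Q+K)$, and estimate the Taylor remainder by (\ref{eTaylor}) and $\|\Lambda^{(N+3)/2}u\|\le\|\Lambda^{N+3}u\|$. By (\ref{eFock}),
\[
\|\cP u-V^{[N]}(Q+K^{[N]})y\|\le C_Nn^{C_N}h^{(N+1)/2-1/10}\le h^{N/2}.
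\]
For $\omega\in\Gamma$ we therefore have
\[
\tfrac12h^{A-9/10}\le\|(\cP-\omega)u\|\le2h^{-1/10}|(Z(h)+\lambda-\omega)y|_*+h^{N/2}.
\]
This gives
\begin{equation}\label{eZ}
|(Z(h)+\lambda-\omega)y|_*\ge h^A,\qquad\omega\in\Gamma,\quad0<h\le h_1.
\end{equation}

The matrix $Z(h)$ is continuous in $h\in[0,h_1]$ and is nilpotent at $h=0$. By (\ref{eZ}), it never has an eigenvalue of modulus $\varrho$. All eigenvalues of $Z(h_1)$ thus have modulus less than $\varrho$. Cauchy's formula and (\ref{eZ}) then give
\[
\|Z(h_1)^n\|_{\mathcal E\to\mathcal E}\le\varrho^{n+1}h_1^{-A}\le r_1^{n/4}h_1^{-A}.
\]
On the other hand, $\Qn^nx_i^n=n!\,x_{i+1}^n$, so $\Qn^n$ has norm at least $n!$ on $\mathcal E$. Moreover, for $c_1$ small,
\[
\|Z(h_1)^n-\Qn^n\|_{\mathcal E\to\mathcal E}\le n(Cn)^{n-1}h_1^{1/3}\le(Ce)^nh_1^{1/3}\,n!\le n!/2.
\]
Hence $1\le r_1^{n/4}h_1^{-A}$, that is,
\[
n\log(1/r_1)\le4A\log(1/h_1).
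\]
Since $r_1\to0$, this forces $n=o(\log(1/h_1))$. The minimum defining $n$ is therefore $f(h_1)$ for small $h_1$, and the conclusion follows.
\end{proof}

\subsection{Non-normal quadratic parts}

\begin{proof}[Proof of theorem \ref{tSharp}(a)]
By part (b), we may assume that $F$ is diagonalizable. Take $X_0$ and $c$ as in proposition \ref{pQuasi}, and put $\zeta_0=q(X_0)$. Since $\re q\ge0$ and $d\re q(X_0)\ne0$, we have $\zeta_0\ne0$. Let $\lambda_0=(A/c)\log(1/h)$, and suppose that $f(h)\ge3|\zeta_0|\lambda_0$ along a sequence $h\to0$.

There are $\BigO(\lambda_0^d)$ points of $\Sigma$ within distance $1$ of the segment $[\lambda_0,2\lambda_0]\zeta_0$. Some point $\zeta$ of this segment therefore has $\delta(\zeta)\ge\lambda_0^{1-d}/C$. Since $r\le f^{-2d}=\BigO(\lambda_0^{-2d})$, the disc $|\omega-\zeta|\le h^{1/4}$ lies in $\Omega_h$ for small $h$. By (\ref{eComp2}) with $\eps=1/4$ and by proposition \ref{pQuasi},
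\[
h^{A-1}\le2\nu_Q(\zeta)+h^A\le3h^A.
\]
This is impossible for small $h$.
\end{proof}

\subsection{Eigenvalues beyond the logarithmic range}

\begin{proof}[Proof of theorem \ref{tEigen}]
We may assume that $M(h)\le\log(1/h)$. Let
\[
q_0=e^{i\pi/4}x^2+e^{-i\pi/4}\xi^2,\qquad p_0=\frac{q_0}{1+|X|^2},\qquad X_0=(2,1).
\]
The spectrum of $q_0^w$ is real and positive. We have $q_0(X_0)=(5+3i)/\sqrt2$ and $\{\re q_0,\im q_0\}(X_0)\ne0$. In the Fr\'echet space of even symbols $p\in S(1)$ with $p(0)=0$, consider the open set
\[
\mathcal U=\{p:\ \|p-p_0\|_{C^2(\R^2)}<c\}.
\]
For $c$ small, each $p\in\mathcal U$ is admissible and has $\re q$ positive definite. Its Hamilton map has two distinct eigenvalues, and
\[
\Sigma\subset\{|\arg\zeta|<0.1\},\qquad0.4<\arg q(X_0)<0.7,\qquad\{\re q,\im q\}(X_0)\ne0.
\]
Let $\mathcal U_n$ be the set of $p\in\mathcal U$ such that, for some $h<1/n$, the operator $p_h^w$ has an isolated eigenvalue of finite algebraic multiplicity in
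\[
\Delta_h=\Big\{\log\frac1h<|\zeta|<M(h)\log\frac1h,\quad0.3<\arg\zeta<0.8\Big\}.
\]
On $\Delta_h$ we have $\delta(\zeta)\ge|\zeta|/10$, so any $p\in\bigcap_n\mathcal U_n$ proves the theorem. Each $\mathcal U_n$ is open, because such eigenvalues persist under perturbations of small norm. By Baire's theorem, it suffices to show that $\mathcal U_n$ is dense in $\mathcal U$.

Fix $p\in\mathcal U$ and put $\lambda=M(h)^{1/2}\log(1/h)$. Proposition \ref{pQuasi} gives $\nu_Q(\lambda q(X_0))=\BigO(h^\infty)$. By (\ref{eComp2}) and proposition \ref{pLoc}, there are $\zeta$ with $|\zeta-\lambda q(X_0)|\le h^{1/4}$ and a unit vector $v\in\cH_R$ such that
\[
g=(\cP-\zeta)v=\BigO(h^\infty)\quad\text{in }L^2.
\]
Since $\cP$ commutes with parity, we may take $v$ even or odd, and $g$ then has the same parity. For each $m$ we have $\|\Lambda^mv\|+\|\Lambda^mg\|\le C_mR^{m+1}$. The inequality $\|\Lambda^mg\|^2\le\|g\|\,\|\Lambda^{2m}g\|$ now shows that $g=\BigO(h^\infty)$ in $\cS$.

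The Weyl symbol $\sigma$ of the rank one operator $u\mapsto\langle u,v\rangle g$ is therefore even, and is $\BigO(h^\infty)$ in $\cS(\R^2)$. Define
\[
\tilde p(X)=p(X)-h\big(\sigma(h^{-1/2}X)-\sigma(0)\big).
\]
This symbol is even, vanishes at $0$, and tends to $p$ in $S(1)$ as $h\to0$. For the value of $h$ used in its definition,
\[
\tilde p_h^{\,w}v=(\zeta+\sigma(0))v,
\]
and $\zeta+\sigma(0)\in\Delta_h$ when $h$ is small. This eigenvalue is isolated and of finite multiplicity by analytic Fredholm theory, since $\tilde p_h^{\,w}$ is a rank one perturbation of $\cP+\sigma(0)$. Thus $\tilde p\in\mathcal U_n$ for all small $h$, which proves density.
\end{proof}

\end{document}
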